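\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Rc}{\check{\mathcal{R}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

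\begin{document}
\title{Mickelsson algebras and the ABRR equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mudrov and Stukopin constructed the Mickelsson algebra of a pair $\Ac\supset U$, where $U$ is a
classical or quantized enveloping algebra of a semi-simple Lie algebra, by means of a left and a right
Shapovalov matrix. We give a short proof of their result. The identity behind the left construction
follows from the ABRR equation by inspection of one lowest term, and the identity behind the right
construction is obtained from it by inversion.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37.}

\section{Introduction}
\label{SecIntro}
Mickelsson algebras \cite{Mick} describe the restriction of representations from an associative algebra
$\Ac$ to a classical or quantized enveloping algebra $U\subset \Ac$ of a semi-simple Lie algebra $\g$.
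If $\Jc\subset \Ac$ is the left ideal generated by the positive Chevalley generators $e_\al$, then the
Mickelsson algebra consists of the vectors in $\Ac/\Jc$ that are killed by all $e_\al$. Zhelobenko
\cite{Zh} showed that, after localization over the Cartan subalgebra, it is the image of the extremal
projector $\wp$ of \cite{AST}. It has two distinguished systems of generators, with negative root vectors
standing on the left in one and on the right in the other, see \cite{KO}.

Explicit formulas for both systems are the main result of Mudrov and Stukopin in \cite{MS2}. They involve
two series $\Sc$ and $\tilde \Sc$ built recursively from the truncated universal R-matrix $\Rc$, which
intertwines two comultiplications $\Delta$ and $\tilde\Delta$ on $U$. The result says that
$$
Z_X=\tilde \Sc_X\psi_X \qquad\mbox{and}\qquad Z_{X^*}=\psi_{X^*}\Sc_X
$$
have entries in the localized Mickelsson algebra $\hat Z(\Ac,\g)$, and that $Z_X=\wp\psi_X$. Here the
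column $\psi_X$ and the row $\psi_{X^*}$ are tensor operators relative to a representation $X$ of the
positive part of $U$.

The proof in \cite{MS2} is combinatorial. Matrix entries are expanded over routes in the Hasse diagram of
$X$, and the action of $e_\al$ is lifted to auxiliary modules of routes. The routes are then sorted into
chains of several types, which are treated one by one. Part of this analysis is imported from \cite{MS1},
and a parallel analysis for $\Sc$ from \cite{M}.

Another approach to such formulas goes through the linear equation of Arnaudon, Buffenoir, Ragoucy and Roche
(ABRR) for the dynamical twist \cite{ABRR}. Etingof and Schiffmann \cite{ES} derive it by applying the
Casimir element to intertwiners of generic Verma modules; for quantum groups this takes the Drinfeld element
and the coproduct of the R-matrix. Khoroshkin \cite{K} related the twist to the extremal projector.
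Recently Hartwig \cite{H} obtained the resulting expansion of the projector, and its relative version, for
Lie (super)algebras directly from the action of the Casimir element on the universal Verma module.
That $\Sc$ satisfies an ABRR equation was observed by Mudrov in \cite[Section 7]{M}.

We take that observation as the starting point and deduce the identities
$$
\tilde\Sc\,\Rc\,\Sc=1\tp 1,\qquad
\Delta(e_\al)\Sc=\tau_{-\al}(\Sc)(1\tp e_\al),\qquad
(1\tp e_\al)\tilde\Sc=\tau_{-\al}(\tilde\Sc)\tilde\Delta(e_\al),
$$
where $\tau_{-\al}$ is a shift of the Cartan variables. The first one is immediate from the recursions.
The difference of the two sides of the second one solves a triangular linear equation with invertible
diagonal, so it vanishes. This way of proving an identity is borrowed from the proof of the cocycle
condition in \cite{ABRR}, see also \cite{ESS}. The third one is the quasi-invariance of \cite{MS2}, and
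it results from inverting the second. Each construction of $\hat Z(\Ac,\g)$ then takes one line.

Besides the triangular decomposition of $U$, the argument uses only the relation
$\Rc\Delta(e_\al)=\tilde\Delta(e_\al)\Rc$ or its classical counterpart. It involves no Hasse diagrams, no
central elements, no other axioms of the R-matrix, and no information about Verma modules. The existence of
the extremal projector and the invertibility of the Shapovalov form come out as consequences.

Sections \ref{SecNot} and \ref{SecMick} contain definitions. The three identities are proved in
Section \ref{SecShap}. The right and left constructions are given in Sections \ref{SecRight} and
\ref{SecLeft}. Theorems \ref{ThmKey}, \ref{ThmRight} and \ref{ThmLeft} together make up the main result of
\cite{MS2}, that is, Propositions 4.2, 5.2, 5.4 and 6.1 there (we refer to the arXiv version throughout).
The remaining subsections show that the constructions give the whole algebra and interpret the two matrices
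in terms of Verma modules. Two side statements of \cite{MS2} need a correction, see Remark \ref{RemCorr}.
We do not revisit the particular tensor operators that \cite{MS2} builds from Lax matrices.

\section{Notation and conventions}
\label{SecNot}
Our conventions agree with \cite{MS2}. Let $\g=\g_-\oplus\h\oplus\g_+$ be a semi-simple complex Lie algebra
with simple roots $\Pi$, root lattice $\Ga$, positive cone $\Ga_+=\Z_+\Pi$, and half-sum of positive roots
$\rho$. We write $\nu>\nu'$ if $\nu-\nu'$ is a non-zero element of $\Ga_+$. Fix a positive rational multiple
$(\,.\,,.\,)$ of the Killing form and define $h_\nu\in\h$ by $\mu(h_\nu)=(\mu,\nu)$.

Suppose that $q\in\C^\times$ is not a root of unity, fix its logarithm, and put
$[z]_q=\frac{q^z-q^{-z}}{q-q^{-1}}$. The quantum group $U_q(\g)$ has generators $e_\al,f_\al,q^{\pm h_\al}$,
$\al\in\Pi$, subject to the Serre relations and
$$
q^{h_\al}e_\bt q^{-h_\al}=q^{(\al,\bt)}e_\bt,\qquad
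q^{h_\al}f_\bt q^{-h_\al}=q^{-(\al,\bt)}f_\bt,\qquad
[e_\al,f_\bt]=\delta_{\al,\bt}[h_\al]_q .
$$
It has two comultiplications, for which the commuting elements $q^{h_\al}$ are group-like and
\begin{align*}
\Delta(e_\al)&=e_\al\tp q^{h_\al}+1\tp e_\al, & \Delta(f_\al)&=f_\al\tp 1+q^{-h_\al}\tp f_\al,\\
\tilde\Delta(e_\al)&=e_\al\tp q^{-h_\al}+1\tp e_\al, & \tilde\Delta(f_\al)&=f_\al\tp 1+q^{h_\al}\tp f_\al .
\end{align*}
The corresponding antipodes are $\gm$ and $\tilde\gm$. The letter $U$ stands for $U_q(\g)$ or $U(\g)$.
In the classical case one should read $q^z$ as $1$ and $[z]_q$ as $z$.

Let $U\simeq U^-\tp U^0\tp U^+$ be the triangular decomposition. We obtain $\hat U^0$ from $U^0$ by
inverting the elements
\begin{equation}
\label{denom}
[h_\mu+c]_q,\qquad \mu>0,\quad c\in\Q .
\end{equation}
Any larger subgroup of $\C$ may be taken for the range of $c$. Put $\hat B^-=U^-\hat U^0$ and
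$\hat U=\hat B^-U^+\simeq \hat B^-\tp U^+$. These algebras are $\Ga$-graded by weight, and $[\nu]$ denotes
the component of weight $\nu$. For $\nu\in\Ga$, let $\tau_\nu$ be the automorphism of $\hat B^-$ that fixes
$U^-$ pointwise and replaces $h_\bt$ with $h_\bt+(\nu,\bt)$. Then $xg=\tau_{-\nu}(g)x$ for $x\in\hat U[\nu]$
and $g\in\hat U^0$. Since $[e_\al,U^-]\subset \hat B^-$, it follows that
\begin{equation}
\label{push}
e_\al b-\tau_{-\al}(b)e_\al\in\hat B^-,\qquad \forall b\in\hat B^-.
\end{equation}

We compute in the completed tensor products
$$
\Tc=\prod_{\mu\in\Ga_+}U^+[\mu]\tp\hat U,\qquad \Tc^-=\prod_{\mu\in\Ga_+}U^+[\mu]\tp\hat B^-.
$$
The components of $T\in\Tc$ are denoted by $T_\mu$. If $T_0=1\tp1$, then $T$ is invertible. We say that $T$
has weight $\nu$ if $T_\mu\in U^+[\mu]\tp\hat U[\nu-\mu]$ for all $\mu$. Maps defined on $\hat U$ or
$\hat B^-$, such as $\tau_\nu$, are applied to the second tensor leg.

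In the quantum case there is an element $\Rc\in\prod_\mu U^+[\mu]\tp U^-[-\mu]$ with $\Rc_0=1\tp1$ such that
\begin{equation}
\label{R}
\Rc\,\Delta(e_\al)=\tilde\Delta(e_\al)\,\Rc,\qquad\forall \al\in\Pi .
\end{equation}
It is the universal R-matrix without its Cartan factor, or the flipped inverse of the quasi-R-matrix of
\cite[Theorem 4.1.2]{L}, \cite[Chapter 7]{J}. We set $\Fc=(\Rc-1\tp1)/(q-q^{-1})$.

In the classical case we set $\Rc=1\tp1$ and $\Fc=\sum_{\bt}e_\bt\tp f_\bt$, where $\bt$ runs over positive
roots and $(e_\bt,f_\bt)=1$. The tensor in $\g\tp\g$ inverse to the form commutes with $\Delta(e_\al)$.
The component of this equality in $\g_+\tp(\h\oplus\g_-)$ reads
\begin{equation}
\label{Rcl}
[\Delta(e_\al),\Fc]=e_\al\tp h_\al,\qquad\forall\al\in\Pi .
\end{equation}

\section{Mickelsson algebras and their generators}
\label{SecMick}
Let $\Ac\supset U$ be a unital associative algebra with diagonalizable adjoint action of $U^0$, and let
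$\hat\Ac\supset\hat U$ be its localization. For a $\hat U$-module $V$, we denote by $V^+$ the joint kernel
of the $e_\al$ and put $\g_-V=\sum_{\al\in\Pi} f_\al V$.

Consider the left ideal $\hat\Jc=\sum_{\al\in\Pi}\hat\Ac e_\al$ and the module $\hat\Vc=\hat\Ac/\hat\Jc$,
which also carries a right action of $\hat U^0$. The localized Mickelsson algebra is
$$
\hat Z(\Ac,\g)=\{a\in\hat\Ac\mid \hat\Jc a\subset\hat\Jc\}/\hat\Jc=\hat\Vc^+ .
$$
In \cite{MS2}, the extremal projector $\wp$ is assumed to be defined on $\hat\Vc$. By its definition,
\begin{equation}
\label{proj}
\wp v=v \quad\mbox{for}\quad v\in\hat\Vc^+,\qquad \wp(\g_-\hat\Vc)=0 .
\end{equation}
We need this assumption only in the statements that mention $\wp$, and we construct $\wp$ in
Section \ref{SecProj}.

Let $(X,\pi)$ be a graded $U^+$-module: it has a basis $\{x_i\}$ of vectors with weights $\nu_i\in\h^*$, and
$e_\al$ raises weights by $\al$. Every $T\in\Tc$ gives a matrix $T_X=(\pi\tp\id)(T)$ over $\hat U$, whose
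entry $T_{ij}$ comes from the component $T_{\nu_i-\nu_j}$.

\begin{definition}
A right Mickelsson generator is a column $\psi_X$ of elements $\psi_i\in\hat\Vc$ of weights $-\nu_i$ such that
\begin{equation}
\label{rightgen}
\tilde\Delta(e_\al)_X\,\psi_X=0,\qquad\forall\al\in\Pi .
\end{equation}
A left Mickelsson generator is a row $\psi_{X^*}$ of elements $\psi_i\in\hat\Ac$ such that
\begin{equation}
\label{leftgen}
e_\al\,\psi_{X^*}=\psi_{X^*}\,\Delta(e_\al)_X,\qquad\forall\al\in\Pi .
\end{equation}
\end{definition}

Condition (\ref{leftgen}) means that $x_i\mapsto\psi_i$ is a $U^+$-homomorphism for the adjoint action
$\ad(u)a=u^{(1)}a\gm(u^{(2)})$, because $\ad(e_\al)a=[e_\al,a]q^{-h_\al}$.

For the products $T_X\psi_X$ and $\psi_{X^*}T_X$ to make sense, the matrices $T_X$ are supposed to have
finitely many non-zero entries in each row and, respectively, in each column. Both conditions hold for direct
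sums of finite dimensional modules. The first also holds if the weights of $X$ have finite multiplicities
and are bounded from below, as in \cite{MS1}. The second holds if $X$ is locally finite.

\section{The two Shapovalov matrices}
\label{SecShap}
\subsection{ABRR equations}
For $\nu\in\h^*$ put $\eta_\nu=h_\nu+(\nu,\rho)-\frac12(\nu,\nu)$. Then
\begin{equation}
\label{eta}
\eta_\al=h_\al\quad\mbox{for}\quad\al\in\Pi,\qquad \eta_{\nu+\nu'}=\eta_\nu+\eta_{\nu'}-(\nu,\nu').
\end{equation}
Define operators on $\hat U$ by their action on $x\in\hat U[\nu]$:
$$
\theta(x)=q^{2\eta_\nu}x\quad\mbox{(quantum case)},\qquad D(x)=\eta_\nu x\quad\mbox{(classical case)}.
$$
Moving $\eta_{\nu'}$ to the left of $x$ turns it into $\eta_{\nu'}-(\nu,\nu')$. So, by (\ref{eta}), $\theta$
is an algebra automorphism and $D$ is a derivation. Formally, $D$ is the commutator with
$\frac12\sum_ih_i^2+h_\rho$, where $\{h_i\}$ is an orthonormal basis of $\h$, and $\theta=q^{2D}$.

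Let $\varphi(z)=q^{-z}/[z]_q$. In both cases we write $\varphi(\pm D)$ for the operator that multiplies
$\hat B^-[-\mu]$, $\mu>0$, by $\varphi(\pm\eta_{-\mu})\in\hat U^0$ on the left. The matrices of \cite{MS2} are
$\Sc=\sum_{n\geqslant0}\Sc^{(n)}$ and $\tilde\Sc=\sum_{n\geqslant0}\tilde\Sc^{(n)}$, where
\begin{equation}
\label{rec}
\Sc^{(0)}=\tilde\Sc^{(0)}=1\tp1,\qquad
\Sc^{(n+1)}=\varphi(D)\bigl(\Fc\Sc^{(n)}\bigr),\qquad
\tilde\Sc^{(n+1)}=\varphi(-D)\bigl(\tilde\Sc^{(n)}\Fc\bigr).
\end{equation}
The $n$-th terms have no components of height less than $n$. Hence $\Sc$ and $\tilde\Sc$ are well defined
elements of $\Tc^-$ of weight zero, with $\Sc_0=\tilde\Sc_0=1\tp1$.

In the quantum case $(q^{2z}-1)\varphi(z)=q-q^{-1}$, so (\ref{rec}) gives
$(\theta-\id)\Sc^{(n+1)}=(\Rc-1\tp1)\Sc^{(n)}$ and
$(\theta^{-1}-\id)\tilde\Sc^{(n+1)}=\tilde\Sc^{(n)}(\Rc-1\tp1)$. Summation over $n$ yields the ABRR equations
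\begin{equation}
\label{ABRR}
\theta(\Sc)=\Rc\Sc,\qquad \theta^{-1}(\tilde\Sc)=\tilde\Sc\Rc .
\end{equation}
In the classical case $z\varphi(z)=1$, and we get in the same way
\begin{equation}
\label{ABRRcl}
D(\Sc)=\Fc\Sc,\qquad D(\tilde\Sc)=-\tilde\Sc\Fc .
\end{equation}

\begin{lemma}
\label{LemInv}
The matrices $\tilde\Sc$ and $\Rc\Sc$ are mutually inverse.
\end{lemma}
\begin{proof}
By (\ref{ABRR}), $\theta(\tilde\Sc\Rc\cdot\Sc)=\tilde\Sc\cdot\Rc\Sc$. Classically, $D(\tilde\Sc\Sc)=0$ by
(\ref{ABRRcl}). The operators $\theta-\id$ and $D$ are invertible on $\hat B^-[-\mu]$ for $\mu>0$.
Therefore $\tilde\Sc\Rc\Sc$ equals its zero component $1\tp1$.
\end{proof}

\subsection{Quasi-invariance}
\begin{thm}
\label{ThmKey}
For every $\al\in\Pi$,
\begin{align}
\Delta(e_\al)\,\Sc&=\tau_{-\al}(\Sc)\,(1\tp e_\al),\label{L}\\
(1\tp e_\al)\,\tilde\Sc&=\tau_{-\al}(\tilde\Sc)\,\tilde\Delta(e_\al).\label{Q}
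\end{align}
\end{thm}
\begin{proof}
By (\ref{push}), the element $W=\Delta(e_\al)\Sc$ decomposes as
\begin{equation}
\label{split}
W=Y+\tau_{-\al}(\Sc)(1\tp e_\al)\ \in\ \Tc^-\oplus\Tc^-(1\tp e_\al),
\end{equation}
where $Y\in\Tc^-$ has weight $\al$ and $Y_0=0$. Identity (\ref{L}) says that $Y=0$.

Consider the quantum case. From $\theta(e_\al)=q^{2h_\al}e_\al$ we get
$\theta\bigl(\Delta(e_\al)\bigr)=(1\tp q^{2h_\al})\tilde\Delta(e_\al)$. Then (\ref{ABRR}) and (\ref{R}) give
$$
\theta(W)=(1\tp q^{2h_\al})\,\tilde\Delta(e_\al)\,\Rc\Sc=(1\tp q^{2h_\al})\,\Rc\, W .
$$
Both direct summands in (\ref{split}) are stable under $\theta$ and under left multiplication by $\Tc^-$.
Hence $\theta(Y)=(1\tp q^{2h_\al})\Rc Y$. Suppose that $Y\ne0$ and take a minimal $\mu$ with $Y_\mu\ne0$.
The $\mu$-component of this equation is
$$
\bigl(1\tp(q^{2\eta_{\al-\mu}}-q^{2h_\al})\bigr)Y_\mu=0 .
$$
But $h_\al-\eta_{\al-\mu}\in h_\mu+\Q$ and $\mu>0$, so the factor in front of $Y_\mu$ is invertible by
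(\ref{denom}). This contradiction proves (\ref{L}).

In the classical case, $D(e_\al)=h_\al e_\al$ together with (\ref{ABRRcl}) and (\ref{Rcl}) gives
$$
D(W)=\bigl(1\tp h_\al e_\al+\Delta(e_\al)\Fc\bigr)\Sc=(1\tp h_\al+\Fc)W .
$$
The same argument applies, with the invertible factor $\eta_{\al-\mu}-h_\al$.

Now multiply (\ref{L}) by $\Rc=\tau_{-\al}(\Rc)$ on the left. By (\ref{R}) and Lemma \ref{LemInv}, the
result is $\tilde\Delta(e_\al)\tilde\Sc^{-1}=\tau_{-\al}(\tilde\Sc)^{-1}(1\tp e_\al)$, which is (\ref{Q}).
\end{proof}

\section{The right construction of $\hat Z(\Ac,\g)$}
\label{SecRight}
\subsection{Mickelsson algebras and the matrix $\tilde\Sc$}
\begin{thm}
\label{ThmRight}
Let $\psi_X$ be a right Mickelsson generator. Then the entries $z_i$ of $Z_X=\tilde\Sc_X\psi_X$ belong to
$\hat Z(\Ac,\g)$, and $z_i=\wp\psi_i$. In terms of the entries $\phi_{ij}$ of $\Fc_X$,
\begin{equation}
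\label{routes}
z_i=\psi_i+\sum_{n\geqslant1}\ \sum_{\nu_i>\nu_{m_1}>\dots>\nu_{m_n}}
\phi_{im_1}\phi_{m_1m_2}\cdots\phi_{m_{n-1}m_n}\psi_{m_n}
\prod_{s=1}^n\varphi(\eta_{\nu_i}-\eta_{\nu_{m_s}}).
\end{equation}
\end{thm}
\begin{proof}
By (\ref{Q}) and (\ref{rightgen}),
$$
e_\al Z_X=\tau_{-\al}(\tilde\Sc)_X\,\tilde\Delta(e_\al)_X\,\psi_X=0 .
$$
The entries of $\tilde\Sc_X-1$ lie in $\sum_\al f_\al\hat B^-$, so $z_i-\psi_i\in\g_-\hat\Vc$. Then
$z_i=\wp z_i=\wp\psi_i$ by (\ref{proj}).

To obtain (\ref{routes}), iterate the recursion
$\tilde\Sc^{(n+1)}_{ij}=\varphi(-\eta_{\nu_j-\nu_i})\sum_m\tilde\Sc^{(n)}_{im}\phi_{mj}$ and move the Cartan
factors to the right. They pass an element of weight $-\nu_i$, which turns $-\eta_{\nu_j-\nu_i}$ into
$\eta_{\nu_i}-\eta_{\nu_j}$ by (\ref{eta}).
\end{proof}
Formula (\ref{routes}) is the sum over routes found in \cite{MS1}.

\subsection{Extremal projector}
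\label{SecProj}
Identity (\ref{Q}) also delivers $\wp$ itself, in a form that goes back to \cite{K}. Following \cite{Zh}, let
$\breve U$ be the algebra spanned by series $\sum_{\mu\in\Ga_+}u_\mu$ whose terms
$u_\mu\in\hat B^-U^+[\mu]$ have a common weight. It carries the anti-involution $t$ that exchanges $e_\al$
with $f_\al$ and fixes $\hat U^0$ pointwise. Call a $\hat U$-module locally nilpotent if each of its vectors
is killed by all but finitely many $U^+[\mu]$. The algebra $\breve U$ acts on every such module.

Put $m(a\tp b)=b\,\tilde\gm^{-1}(a)$. Applied termwise, $m$ takes elements of $\Tc$ of definite weight to
$\breve U$.

\begin{propn}
\label{PropProj}
The element $\wp=m(\tilde\Sc)$ satisfies $e_\al\wp=0=\wp f_\al$ for all $\al\in\Pi$. Every locally nilpotent
module decomposes as $V=V^+\oplus\g_-V$, and $\wp$ acts on it as the projection onto $V^+$.
\end{propn}
\begin{proof}
Since $\tilde\gm^{-1}(e_\al)=-q^{h_\al}e_\al$, we have
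$$
m\bigl((a\tp b)\tilde\Delta(e_\al)\bigr)=b\bigl(q^{-h_\al}\tilde\gm^{-1}(e_\al)+e_\al\bigr)\tilde\gm^{-1}(a)=0 .
$$
So $m$ turns (\ref{Q}) into $e_\al\wp=0$, and transposition gives $\wp^tf_\al=0$. Both $\wp-1$ and $\wp^t-1$
lie in $\bigl(\sum_\al f_\al\breve U\bigr)\cap\bigl(\sum_\al\breve Ue_\al\bigr)$, whence
$\wp^t=\wp^t\wp=\wp$. Thus $\wp$ maps $V$ to $V^+$, is identical on $V^+$ and kills $\g_-V$, while $1-\wp$
maps $V$ to $\g_-V$.
\end{proof}

Suppose that $\hat\Vc$ is locally nilpotent. Then $\wp$ induces an isomorphism of $\hat U^0$-modules from the
double coset space $\hat\Vc/\g_-\hat\Vc$ onto $\hat Z(\Ac,\g)$. In particular, the $z_i$ form a basis of
$\hat Z(\Ac,\g)$ whenever the classes of the $\psi_i$ form a basis of that space. Moreover,
Theorem \ref{ThmRight} computes $\wp v$ for every weight vector $v\in\hat\Vc$. Indeed, include $v$ in a weight
basis $\{\psi_i\}$ of the finite dimensional space $\tilde\gm^{-1}(U^+)v$ and define a representation $\pi$ by
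$\tilde\gm^{-1}(a)\psi_i=\sum_j\pi(a)_{ij}\psi_j$. For $a=e_\al$ this equality is (\ref{rightgen}).

\subsection{Right Verma modules}
\begin{propn}
\label{PropRightVerma}
The element $\Sc^r=\tau_{-2\rho}(\tilde\Sc)$ satisfies
$$
\Sc^r\,\tilde\Delta(e_\al)=(1\tp e_\al)\,\tau_\al(\Sc^r),\qquad\forall\al\in\Pi .
$$
\end{propn}
\begin{proof}
Let $\sigma$ be the anti-involution of $\hat U$ that fixes $e_\al$ and $f_\al$ and changes the sign of $h_\al$.
Put $\varsigma=\sigma\tp\sigma$. It exchanges $\Delta(e_\al)$ with $\tilde\Delta(e_\al)$, so $\varsigma(\Rc)$
satisfies (\ref{R}) and, classically, $\varsigma(\Fc)$ satisfies (\ref{Rcl}). No other relation for these
tensors was used in Section \ref{SecShap}. Hence (\ref{L}) holds for the series $\Sc'$ defined like $\Sc$, with
$\varsigma(\Fc)$ in place of $\Fc$. For $b\in\hat B^-[-\mu]$ we have
$$
\sigma\bigl(\varphi(\eta_{-\mu})b\bigr)
=\varphi\bigl(h_\mu-(\mu,\rho)+\tfrac12(\mu,\mu)\bigr)\sigma(b)
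=\tau_{-2\rho}\bigl(\varphi(-\eta_{-\mu})\bigr)\sigma(b).
$$
Comparing the two recursions in (\ref{rec}), we find $\varsigma(\Sc')=\Sc^r$. It remains to apply $\varsigma$
to (\ref{L}) for $\Sc'$ and use $\sigma\tau_{-\al}=\tau_\al\sigma$.
\end{proof}

Let $v$ generate a generic right Verma module, with $ve_\al=0$, and let $y$ be a vector in a finite
dimensional right $U$-module. Then $(y\tp v)\Sc^r$ is killed by all $\tilde\Delta(e_\al)$. So $\Sc^r$ is the
Shapovalov matrix of right Verma modules relative to $\tilde\Delta$.

\begin{remark}
\label{RemCorr}
Proposition \ref{PropRightVerma} replaces \cite[Corollary 5.5]{MS2}, where $\tilde\Sc$ is twisted by
$\tilde\gm^{-2}\tp\id$ rather than by $\tau_{-2\rho}$. The shift is necessary. Take $U(\mathfrak{sl}_2)$ with
$[h,e]=2e$ and $[e,f]=h$. Then $\tilde\gm^2=\id$ and $\tilde\Sc_\al=e\tp(h+2)^{-1}f$. Modulo $e\tp e\hat U$,
the $\al$-component of $\tilde\Sc\Delta(e)$ equals $e\tp2(h+2)^{-1}\neq0$.

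Also, (\ref{Q}) concerns the generators $e_\al$, exactly as in \cite[Proposition 5.4]{MS2}. It does not extend
to their products in the form announced in the introduction of \cite{MS2}. In the same example,
$e^2(h+2)^{-1}f\equiv(2h-2)(h-2)^{-1}e$ modulo $\hat Ue^2$, whereas an identity
$(1\tp e^2)\tilde\Sc=T\Delta(e^2)$ would force this to be $2e$. Neither point affects the constructions of
$\hat Z(\Ac,\g)$.
\end{remark}

\section{The left construction of $\hat Z(\Ac,\g)$}
\label{SecLeft}
\subsection{Mickelsson algebras and the matrix $\Sc$}
\begin{thm}
\label{ThmLeft}
Let $\psi_{X^*}$ be a left Mickelsson generator. Then the entries $z'_i=\sum_k\psi_k\Sc_{ki}$ of
$Z_{X^*}=\psi_{X^*}\Sc_X$, taken modulo $\hat\Jc$, belong to $\hat Z(\Ac,\g)$.
\end{thm}
\begin{proof}
By (\ref{leftgen}) and (\ref{L}),
\begin{equation}
\label{leftproof}
e_\al Z_{X^*}=\psi_{X^*}\,\Delta(e_\al)_X\,\Sc_X=\psi_{X^*}\,\tau_{-\al}(\Sc)_X\,e_\al ,
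\end{equation}
and the entries of this row are in $\hat\Jc$.
\end{proof}

The relation with $\wp$ noted in \cite[Section 6.1]{MS2} follows as well. Write $\Sc=\sum a\tp yg$ with
$a\in U^+$, $y\in U^-$, $g\in\hat U^0$, so that $z'_i=\sum\ad(a)(\psi_i)\,yg$. Since
$\gm^{-1}(f_\al)=-f_\al q^{h_\al}$, we have $xf_\al\equiv\ad\bigl(\gm^{-1}(f_\al)\bigr)x$ modulo the right
ideal $\g_-\hat\Ac$, for all $x\in\hat\Ac$. By induction, the same is true with any $y\in U^-$ in place of
$f_\al$. Then (\ref{proj}) gives
$$
z_i'=\wp z_i'=\wp\sum\ad\bigl(\gm^{-1}(y)a\bigr)(\psi_i)\,g \quad\mbox{in}\quad\hat\Vc .
$$
When $X$ is a submodule for the adjoint action of the whole $U$, this reads $Z_{X^*}=\wp\,\psi_{X^*}\Theta$
with $\Theta=\sum\gm^{-1}(y)a\tp g$.

\subsection{A basis and the inverse Shapovalov form}
The universal Verma module $M=\hat U/\sum_\al\hat Ue_\al\simeq\hat B^-$ is locally nilpotent. It equals
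$\hat U^0\oplus\g_-M$, and $\hat U^0\subset M^+$. So $M^+=\hat U^0$ by Proposition \ref{PropProj}.
This shows that the left construction gives the whole algebra, cf. \cite[Theorem 1]{KO}.

\begin{propn}
Suppose that the entries of a left Mickelsson generator form a basis of $\hat\Ac$ as a right $\hat U$-module.
Then the $z'_i$ form a basis of $\hat Z(\Ac,\g)$ as a right $\hat U^0$-module.
\end{propn}
\begin{proof}
Since $\Sc_X$ is invertible, each element of $\hat\Vc$ is uniquely written as $Z_{X^*}w$, where $w$ is a
finitely supported column with entries in $M$. By (\ref{leftproof}) and invertibility of $\tau_{-\al}(\Sc)_X$,
this element is killed by $e_\al$ if and only if $e_\al w=0$. Thus it lies in $\hat\Vc^+$ if and only if the
entries of $w$ are in $M^+=\hat U^0$.
\end{proof}

Finally, we recover the theorem of \cite{M} that gives $\Sc$ its name. Let $V_\la$ and $V'_{-\la}$ be the
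Verma modules of highest weight $\la$ and of lowest weight $-\la$, with generators $v$ and $v'$. The
Shapovalov form is the $\Delta$-invariant pairing $V_\la\tp V'_{-\la}\to\C$ with $\langle v,v'\rangle=1$.

\begin{propn}
The matrix $\Sc$ is the only $T\in\Tc^-$ of weight zero such that $T_0=1\tp1$ and
$\Delta(e_\al)T\in\Tc^-(1\tp e_\al)$ for all $\al\in\Pi$. If none of the elements (\ref{denom}) vanishes at
$\la$, then $\Sc(v'\tp v)$ is the inverse of the Shapovalov form.
\end{propn}
\begin{proof}
By (\ref{L}), $\Sc$ has the stated properties. For any other such $T$, a minimal non-zero component of $T-\Sc$
would lie in $U^+[\mu]\tp M^+[-\mu]$ with $\mu>0$, and this space is zero.

The tensor $s=\Sc(v'\tp v)$ has weight zero and is killed by all $\Delta(e_\al)$. Therefore the map
$w\mapsto(\id\tp\langle\,.\,,.\,\rangle)(s\tp w)$ on $V'_{-\la}$ commutes with $U^+$. It fixes the
generator $v'$, so it is the identity.
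\end{proof}

\end{document}
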